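\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FOML}{\ensuremath{\mathsf{FOML}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}}
\newcommand{\NEXP}{\ensuremath{\mathsf{NEXPTIME}}}
\newcommand{\NNEXP}{\ensuremath{\mathsf{2NEXPTIME}}}
\newcommand{\TOWER}{\ensuremath{\mathsf{TOWER}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dm}{\Diamond}
\newcommand{\Til}{\mathsf{Til}}
\newcommand{\Rig}{\mathsf{Rig}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\tow}{\mathrm{tow}}

\title{Bundled fragments of first-order modal logic:\\ the complete classification}
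\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bundled fragment of first-order modal logic, quantifiers may occur only next to a modality, in prescribed patterns such as $\exists x\Box$ or $\Box\exists x$. We determine the decidability and the exact complexity of satisfiability for every set of patterns consisting of one modality with arbitrary quantifier strings on either side, over both constant and increasing domains. In particular, $\Box\exists$ and $\exists\Box+\Box\exists$ are decidable over constant domains, and are \TOWER-complete. These were the two combinations of the four basic bundles whose decidability remained open. Over increasing domains, every decidable fragment is complete for \PSPACE, \NEXP, \NNEXP\ or \TOWER, and the fragment $\forall\Box+\exists\Box$ of Padmanabha, Ramanujam and Wang is \NNEXP-complete. The lower bounds need only unary predicates, and they correct several upper bounds stated in the literature.

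\medskip\noindent\textbf{Keywords:} first-order modal logic, bundled fragments, decidability, complexity.
\end{abstract}

\section{Introduction}

In \emph{Quantifiers and Propositional Attitudes} \cite{Quine}, Quine compares Ralph's believing that there are spies with there being someone whom Ralph believes to be a spy, and observes:
\begin{quote}\emph{The difference is vast \dots}\end{quote}
In first-order modal logic (\FOML) the two readings are $\Box\exists x\,\phi$ and $\exists x\Box\phi$. The difference turns out to be vast for algorithms too. Over constant domains, the logic that quantifies only in the second way is known to be \PSPACE-complete. We show that the logic that quantifies only in the first way is decidable, but not in elementary time.

Decidability is rare in \FOML. Kripke \cite{Kripke} showed that unary predicates already give undecidability, and for a long time the main positive results concerned monodic fragments, in which a modal subformula has at most one free variable \cite{WZ}. Wang \cite{Wang} found a different restriction. He allowed quantifiers only inside the \emph{bundle} $\exists x\Box$, with no limit on variables or arities, and obtained a \PSPACE-complete logic over increasing domains. Padmanabha, Ramanujam and Wang \cite{PRW} proved that $\forall\Box+\exists\Box$ is decidable over increasing domains, and that over constant domains $\exists\Box$ is decidable while $\forall\Box$ is not. They singled out $\Box\exists$, and longer bundles such as $\exists^*\Box$ and $\exists^*\forall^*\Box$, for further study.

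Liu \cite{Liu} and Liu, Padmanabha, Ramanujam and Wang \cite{LPRW,MFCS} then examined all combinations of the four basic bundles $\forall\Box,\exists\Box,\Box\forall,\Box\exists$, as well as some longer ones. For three combinations they showed that the finite model property fails and left decidability open. Joshi and Padmanabha \cite{JP} settled the one that concerns increasing domains by a tableau method. Table~\ref{tab:old} records the resulting picture.

\begin{table}[!ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Domain & Bundles & Status & Ref.\\
\hline
either & $\exists\Box$ & \PSPACE-complete & \cite{Wang,PRW}\\
\hline
constant & $\forall\Box$;\quad $\Box\forall$ & undecidable & \cite{PRW,Liu}\\
 & $\Box\exists$;\quad $\exists\Box+\Box\exists$ & open & \cite{LPRW}\\
\hline
increasing & $\forall\Box$;\quad $\Box\forall$ & in \PSPACE$^\dagger$ & \cite{LPRW}\\
 & $\Box\exists$ & \PSPACE-hard, in \EXPSPACE & \cite{LPRW}\\
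 & $\forall\Box+\exists\Box$;\quad $\Box\forall+\Box\exists$ & \NEXP-hard, in \EXPSPACE$^\dagger$ & \cite{LPRW}\\
 & $\forall\Box+\Box\forall+\Box\exists$ & \NEXP-hard, in \EXPSPACE$^\dagger$ & \cite{LPRW}\\
 & $\exists\Box+\Box\exists$ & decidable & \cite{JP}\\
 & $\exists\Box+\Box\forall$;\quad $\forall\Box+\exists\Box+\Box\exists$ & undecidable & \cite{LPRW}\\
\hline
\end{tabular}
\caption{Satisfiability as stated in earlier work. The bounds marked $\dagger$ are corrected here.}
\label{tab:old}
\end{table}

We settle the open cases and find the exact complexity throughout. We do so for all bundles $\pi\Box\pi'$, where $\pi$ and $\pi'$ are arbitrary strings of quantifiers. Say that a set $\B$ of bundles \emph{has} a bundle if that bundle results from a member of $\B$ by deleting zero or more quantifiers.

\begin{theorem}\label{thm:main}
For every set $\B$ of bundles and either semantics, the status of the satisfiability problem of the fragment generated by $\B$ is given by the first applicable row of Table~\ref{tab:new}. All lower bounds hold with unary predicates only.
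\end{theorem}

\begin{table}[!ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Domain & $\B$ has one of these combinations & Satisfiability\\
\hline
constant & $\forall\Box$;\quad $\Box\forall$;\quad $\Box\exists\exists$ & undecidable\\
\cline{2-3}
 & $\Box\exists$ & \TOWER-complete\\
\cline{2-3}
 & (otherwise) & \PSPACE-complete\\
\hline
increasing & $\forall\exists\Box$;\quad $\Box\forall\exists$;\quad $\Box\exists\forall$;\quad $\exists\Box+\Box\forall$;\quad $\forall\Box+\exists\Box+\Box\exists$; & undecidable\\
 & $\exists\Box+\Box\exists\exists$;\quad $\forall\Box+\Box\exists\exists$;\quad $\forall\Box+\Box\forall\forall$ & \\
\cline{2-3}
 & $\exists\Box+\Box\exists$;\quad $\forall\Box+\Box\forall$ & \TOWER-complete\\
\cline{2-3}
 & $\forall\Box+\exists\Box$;\quad $\forall\Box+\Box\exists$;\quad $\Box\forall+\Box\exists$;\quad $\Box\exists\exists$ & \NNEXP-complete\\
\cline{2-3}
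 & $\forall\Box$;\quad $\Box\forall$;\quad $\Box\exists$ & \NEXP-complete\\
\cline{2-3}
 & (otherwise) & \PSPACE-complete\\
\hline
\end{tabular}
\caption{The classification.}
\label{tab:new}
\end{table}

The theorem conflicts with some earlier complexity claims. The \PSPACE\ bound stated in \cite{PRW} for $\forall\Box+\exists\Box$, which was already revised in \cite{LPRW}, is false. So is the \EXPSPACE\ bound for $\forall\Box+\Box\forall+\Box\exists$ in Figure~1 of the arXiv version of \cite{LPRW}. The other bounds marked $\dagger$ would imply $\PSPACE=\NEXP$ or $\EXPSPACE=\NNEXP$. The reason is that a few modal steps can square the size of the domain, or even exponentiate it. The decidability results of those papers are unaffected.

The decidability proof for constant domains rests on the following observation. In $\exists\Box+\Box\exists$ every universal quantifier comes with a diamond. So at each world, the tuples for which a subformula has to hold can be indexed by single elements, as in the Ackermann class of first-order logic \cite{BGG}. We take the domain to be an infinitely branching tree and choose each witness among the sons of the indexing element. All choices then become sets of nodes, and Rabin's theorem \cite{Rabin} applies.

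Section~\ref{sec:def} gives the definitions. Section~\ref{sec:lower} proves the lower bounds, with the routine reductions deferred to the appendices, and Section~\ref{sec:upper} gives the decision procedures. Section~\ref{sec:both} treats the fragments in the last rows of Table~\ref{tab:new}, where the two semantics agree, and completes the proof of Theorem~\ref{thm:main}.

\section{Bundled fragments of \FOML}\label{sec:def}

The vocabulary has predicates of all arities, and no equality, constants or function symbols.

\begin{definition}
A \emph{bundle} is a word $\pi\Box\pi'$ with $\pi,\pi'\in\{\forall,\exists\}^*$. For a set $\B$ of bundles, the fragment $\FOML[\B]$ is given by
\[
\phi::=\top\mid P\bar x\mid\neg\phi\mid(\phi\land\phi)\mid\Box\phi\mid Q_1x_1\cdots Q_kx_k\,\Box\,Q'_1y_1\cdots Q'_ly_l\,\phi,
\]
where $Q_1\cdots Q_k\Box Q'_1\cdots Q'_l\in\B$. We write $b+b'$ for $\{b,b'\}$.
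\end{definition}

A quantifier can always be given a dummy variable, so we assume that $\B$ contains every bundle that it has. The \emph{dual} of a bundle swaps $\forall$ with $\exists$ and replaces $\Box$ by $\Dm$. Every formula has a negation normal form (NNF), built from literals (including $\top$ and $\bot$) by $\land$, $\lor$, $\Box$, $\Dm$, the bundles and their duals. Formulas come with their parsing into bundles. A formula is \emph{clean} if no variable is quantified twice, or occurs both free and bound. This can be arranged by renaming.

\begin{definition}
An \emph{increasing domain model} is a tuple $M=(W,D,\delta,R,\rho)$. Here $(W,R)$ is a non-empty frame, each local domain $\delta(w)\subseteq D$ is non-empty, $wRv$ implies $\delta(w)\subseteq\delta(v)$, and $\rho(w,P)\subseteq D^r$ for each $r$-ary predicate $P$. It is a \emph{constant domain model} if $\delta(w)=D$ for all $w$.
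\end{definition}

Truth $M,w,h\models\phi$ is defined as usual, for assignments $h$ with values in $\delta(w)$: quantifiers at $w$ range over $\delta(w)$, and $\Box$ ranges over the successors of $w$. A formula or set of formulas is \emph{satisfiable} if it is true for some $M,w,h$. By the standard translation and the L\"owenheim--Skolem theorem, countable models suffice in both semantics.

Put $\tow(0)=1$ and $\tow(i+1)=2^{\tow(i)}$. The class \TOWER\ consists of the problems decidable in time $\tow(f(n))$ for an elementary $f$, and completeness for it refers to elementary reductions \cite{Schmitz}. For the other classes we use polynomial time reductions. The class \NNEXP\ is nondeterministic time $2^{2^{\mathrm{poly}(n)}}$.

\section{Hardness results}\label{sec:lower}

\subsection{Star-free expressions}

Star-free expressions over $\Sigma=\{0,1\}$ are given by $e::=\emptyset\mid\varepsilon\mid0\mid1\mid\neg e\mid e\cup e\mid ee$, where $\neg$ is complement in $\Sigma^*$. Their equivalence problem is \TOWER-complete (\cite{Stockmeyer}; see \cite[Section~3.1]{Schmitz}). By taking symmetric differences, so is the question whether $L(e)=\emptyset$.

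\begin{theorem}\label{thm:sf}
Satisfiability is \TOWER-hard for $\Box\exists$ over constant domains and for $\exists\Box+\Box\exists$ over increasing domains, even with six unary predicates.
\end{theorem}

\begin{proof}
Let $Q=\{\varepsilon,0,1,\infty\}$. For $s\in\Sigma^*$ put $[s]=s$ if $|s|\le1$ and $[s]=\infty$ otherwise, and define $q\cdot a$ by $[s]\cdot a=[sa]$. We use unary predicates $C$, $Z$ and $P_q$ for $q\in Q$. For $a\in\Sigma$ let
\[
\eta_a(x,y):=(Cx\land\neg Zx\to Cy)\land\bigwedge_{q\in Q}(P_qx\to P_{q\cdot a}y).
\]
We define $\Box\exists$-formulas $e^+(x,y)$ and $e^-(x,y)$. They will certify that the words leading from $x$ to $y$ lie inside, respectively outside, $L(e)$. For $e\in\{\emptyset,\varepsilon,0,1\}$ we have $L(e)\subseteq Q$, and we put
\[
e^+:=\Dm\Big(P_\varepsilon x\land\bigwedge_{q\in Q\setminus L(e)}\neg P_qy\Big),\qquad
e^-:=\Dm\Big(P_\varepsilon x\land\bigwedge_{q\in L(e)}\neg P_qy\Big).
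\]
Further, $(\neg e)^\pm:=e^\mp$, $(e\cup f)^+:=e^+\lor f^+$, $(e\cup f)^-:=e^-\land f^-$, and
\begin{align*}
(ef)^+(x,y)&:=\Dm\forall z\,\big(Cx\land(Cy\to Zy)\land(Zz\to e^+(x,z)\land f^+(z,y))\big),\\
(ef)^-(x,y)&:=\Dm\forall z\,\big(e^-(x,z)\lor f^-(z,y)\big).
\end{align*}
Given an expression $g$, let $\chi:=\Dm\forall x\,\Dm\forall y\,g^-(x,y)$, let $N$ be its modal depth, and put $\eta_a^*:=\bigwedge_{j=0}^N\Box^j\eta_a$. The formulas for constant and for increasing domains are, respectively,
\[
\Dm\forall x\Big(\Dm\chi\land\bigwedge_{a\in\Sigma}\Box\exists y\,\eta^*_a(x,y)\Big)
\qquad\text{and}\qquad
\Dm\forall x\Big(\Dm\chi\land\bigwedge_{a\in\Sigma}\exists y\Box\,\eta^*_a(x,y)\Big).
\]
We show that each is satisfiable in its semantics iff $L(g)=\emptyset$.

$(\Rightarrow)$ In both cases we obtain worlds $wRw'$ with $\chi$ true at $w'$, and maps $d\mapsto d\cdot a$ from $\delta(w)$ to $\delta(w)$ such that $\eta_a(d,d\cdot a)$ holds at every world within $N$ steps of $w'$. (In the first case the witnesses are chosen at $w'$, and we use $\delta(w')=\delta(w)$.) Extend the notation to $d\cdot s$ for $s\in\Sigma^*$.

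\emph{Claim.} Let $v$ be reachable from $w'$ in $j$ steps, let $e^\pm$ have modal depth at most $N-j$, and let $d\in\delta(w)$. If $e^+(d,d\cdot s)$ holds at $v$ then $s\in L(e)$. If $e^-(d,d\cdot s)$ holds at $v$ then $s\notin L(e)$.

We argue by induction on $e$. The Boolean cases are immediate. In the other cases let $v'$ be a successor of $v$ witnessing the outer diamond. For atomic $e$, the formulas $\eta_a$ propagate $P_\varepsilon(d)$ to $P_{[s]}(d\cdot s)$ at $v'$, which gives both statements. For $(ef)^-$, instantiate $z$ by $d\cdot s_1$ for each factorisation $s=s_1s_2$. The induction hypothesis gives $s_1\notin L(e)$ or $s_2\notin L(f)$. For $(ef)^+$, some factorisation $s=s_1s_2$ has $Z(d\cdot s_1)$ at $v'$. Otherwise $C$ would propagate from $d$ to $d\cdot s$, and $Cy\to Zy$ would fail. The induction hypothesis now gives $s_1\in L(e)$ and $s_2\in L(f)$. This proves the claim.

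For any $s$, instantiating $x$ and $y$ in $\chi$ by $d$ and $d\cdot s$ shows that $s\notin L(g)$.

$(\Leftarrow)$ Take the constant domain $\Sigma^*$. As worlds take all interpretations of the six predicates that satisfy $\eta_a(r,ra)$ for all $r\in\Sigma^*$ and $a\in\Sigma$, and let every world see every world. We show by induction that, at every world, $e^+(r,t)$ holds unless $t=rs$ with $s\notin L(e)$, and $e^-(r,t)$ holds unless $t=rs$ with $s\in L(e)$.

For atomic $e$, use the world with $P_q=\{rs:[s]=q\}$ and $C=Z=\emptyset$. The Boolean cases are immediate. If $(ef)^-(r,t)$ fails, then $e^-(r,z)$ and $f^-(z,t)$ both fail for some $z$, so $t\in rL(e)L(f)$. For $(ef)^+$ we use a world where all $P_q$ are empty. If $t\notin r\Sigma^*$, take $C=r\Sigma^*$ and $Z=\emptyset$. If $t=rs_1s_2$ with $s_1\in L(e)$ and $s_2\in L(f)$, take $C=r\Sigma^*\setminus rs_1\Sigma^+$ and $Z=\{rs_1\}$.

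So if $L(g)=\emptyset$ then $\chi$ holds everywhere, and both formulas are true with $y=xa$.
\end{proof}

\subsection{Tilings and chains}

A \emph{tiling system} consists of a finite set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$ and a tile $t_0$. An \emph{$m$-tiling}, for $m\le\omega$, is a map $m\times m\to\Theta$ with $t_0$ at $(0,0)$, horizontally adjacent pairs in $H$ and vertically adjacent pairs in $V$. Given a system and $n$ in unary, the existence of an $m$-tiling is complete for \NEXP, \NNEXP\ and \TOWER\ when $m$ is $2^n$, $2^{2^n}$ and $\tow(n)$, respectively. For $m=\omega$ it is undecidable. These facts follow from the usual encoding of machine computations by tilings \cite{vEB,BGG}.

An \emph{$i$-chain} of length $m$ in a first-order structure is a sequence $a_0,\dots,a_{m-1}$, possibly with repetitions, such that $F_i(a_0)$, $L_i(a_{m-1})$ and $S_i(a_j,a_{j+1})$ for all $j<m-1$. Let $\Til_i(x,x',y)$ say that exactly one of the atoms $T_txy$ $(t\in\Theta)$ holds, that $F_ix\to T_{t_0}xx$, and that
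\[
S_ixx'\to\bigvee_{(t,t')\in H}(T_txy\land T_{t'}x'y)\land\bigvee_{(t,t')\in V}(T_tyx\land T_{t'}yx').
\]
If $\Til_i$ holds for all triples from an $i$-chain of length $m$, we get an $m$-tiling by placing the tile of $(a_j,a_k)$ at $(j,k)$. Conversely, to \emph{interpret level $i$ modulo $m$} on $\N$ is to let $F_ix$, $L_ix$ and $S_ixy$ mean $x\bmod m=0$, $x\bmod m=m-1$ and $y\bmod m=(x\bmod m)+1$. An $m$-tiling, read modulo $m$, then makes $\Til_i$ true of all triples.

In the reductions below, a tiling always yields a model with a single reflexive world, where modalities can be ignored. For the other direction we use the following notation. We write $[\forall x]$ for whichever of $\forall x\Box$ and $\Box\forall x$ is available, and $\langle\exists x\rangle$ for its dual. Likewise $[\exists x]$ is $\exists x\Box$ or $\Box\exists x$. Suppose $wRv$.
\begin{itemize}
\item If $[\forall x]\phi$ holds at $w$, then $\phi$ holds at $v$ for all $x\in\delta(w)$.
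\item If $[\exists x]\phi$ holds at $w$, then $\phi$ holds at $v$ for some $x\in\delta(v)$.
\end{itemize}
When all predicates in use are unary or binary, let $\Rig_k(x,y)$ be the conjunction of $\Box^kA\lor\Box^k\neg A$ over their atoms $A$ of the form $Px$ or $Pxy$. If $\forall x\forall y\,\Rig_k$ holds at $w$, then all worlds $k$ steps from $w$ induce the same structure on $\delta(w)$.

\begin{theorem}\label{thm:2nexp}
Over increasing domains, satisfiability is \NNEXP-hard for each of $\forall\Box+\exists\Box$, $\forall\Box+\Box\exists$, $\Box\forall+\Box\exists$ and $\Box\exists\exists$.
\end{theorem}

\begin{proof}
We square a chain repeatedly, as Cal\`i, Gottlob and Pieris \cite{CGP} do for existential rules. Let $m_i=2^{2^i}$, let $P_i(x,y,z)$ abbreviate $P^1_ixz\land P^2_iyz$, and let $U$ be the conjunction, for $i<n$, of
\begin{gather*}
P_i(x,y,z)\land F_ix\land F_iy\to F_{i+1}z,\qquad P_i(x,y,z)\land L_ix\land L_iy\to L_{i+1}z,\\
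P_i(x,y,z)\land P_i(x,y',z')\land S_iyy'\to S_{i+1}zz',\\
P_i(x,y,z)\land P_i(x',y',z')\land S_ixx'\land L_iy\land F_iy'\to S_{i+1}zz'.
\end{gather*}
Suppose that $(a_j)$ is an $i$-chain of length $m_i$, that $P_i(a_j,a_k,b_{jk})$ holds for all $j,k$, and that $U$ holds on these elements. Then the $b_{jk}$, in lexicographic order, form an $(i+1)$-chain of length $m_i^2=m_{i+1}$.

Let $I:=F_0c\land S_0cc'\land L_0c'$, where $c,c'$ are free variables. For the first three fragments put $N=3n+6$ and take
\begin{multline*}
\Dm^N\top\land\Box^NI\land\bigwedge_{i<n}\Box^{3i}[\forall x][\forall y][\exists z]\Box^{N-3i-3}P_i(x,y,z)\\
{}\land\Box^{3n}[\forall x][\forall y][\forall z][\forall x'][\forall y'][\forall z'](U\land\Til_n).
\end{multline*}
Suppose this holds at $w_0$, and fix a path $w_0,\dots,w_N$. At $w_N$ the formula $U\land\Til_n$ holds for all tuples from $\delta(w_{3n})$. By induction on $i\le n$, the set $\delta(w_{3i})$ contains a sequence of length $m_i$ that is an $i$-chain at $w_N$. Hence there is an $m_n$-tiling.

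For $\Box\exists\exists$ put $N=n+7$ and take $\Box^NI\land\chi_0$, where
\begin{align*}
\chi_i&:=\Dm\forall x\forall y\,\big(\chi_{i+1}\land\Box\exists z\,\Box^{N-i-2}P_i(x,y,z)\big)\qquad(i<n),\\
\chi_n&:=\Dm\forall x\forall y\,\big(\Rig_6(x,y)\land\Dm\forall x\Dm\forall y\Dm\forall z\Dm\forall x'\Dm\forall y'\Dm\forall z'(U\land\Til_n)\big).
\end{align*}
The outer diamonds of the $\chi_i$ give a path $w_0,\dots,w_{n+1}$. There are worlds six steps from $w_{n+1}$, and they all induce the same structure on $\delta(w_{n+1})$. Each tuple satisfies $U\land\Til_n$ at one of these worlds, and therefore in that structure. By induction the structure has an $i$-chain of length $m_i$ inside $\delta(w_{i+1})$, and again there is an $m_n$-tiling.

Conversely, given an $m_n$-tiling, interpret each level $i$ modulo $m_i$ and put $c=0$, $c'=1$. Let $P^1_ixz$ and $P^2_iyz$ say that $x\bmod m_i$ and $y\bmod m_i$ are the high and the low digit of $z\bmod m_{i+1}$ in base $m_i$. Both formulas then hold at a single reflexive world.
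\end{proof}

\begin{theorem}\label{thm:abba}
Over increasing domains, satisfiability for $\forall\Box+\Box\forall$ is \TOWER-hard.
\end{theorem}

\begin{proof}
We use nested counters in the manner of Stockmeyer \cite{Stockmeyer}; see \cite{GJL} for their use in products of modal logics. Let $m_i=\tow(i)$. The atom $B_iax$ will give the bit of $x$ at position $a$ of an $i$-chain.

Fix a deterministic finite automaton, with initial state $q_0$, that reads two binary numbers of equal length in parallel, lowest bits first. We require its state to determine whether the first number is all zeros, whether it is all ones, and whether the second is its successor. Let $O_{i,q}(x,y)$ be the conjunction of the literals $\pm F_{i+1}x$, $\pm L_{i+1}x$, $\pm S_{i+1}xy$ that record these three answers at state $q$. Write $B_i^1$ for $B_i$ and $B_i^0$ for $\neg B_i$. Let $U(a,a',x,y)$ be the conjunction of $F_0a\land L_0a$ with the following formulas, for all $i<n$ and all transitions from $q$ to $q'$ on a pair of bits $(b,b')$:
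\begin{gather*}
F_ia\to A_{i,q_0}axy,\\
A_{i,q}axy\land B_i^bax\land B_i^{b'}ay\to(S_iaa'\to A_{i,q'}a'xy)\land(L_ia\to O_{i,q'}(x,y)).
\end{gather*}
Put $N=n+5$ and $k_i=N-i-2$. Our formula is the conjunction of $\Dm^N\top$ and the following, for all $i<n$:
\begin{align}
&\Box^{n+1}\,\forall a\Box\,\forall a'\Box\,\forall x\Box\,\forall y\Box\,\big(U\land\Til_n(a,a',y)\big),\label{eq:u}\\
&\Box^{i}\,\Box\forall a\,\Box\forall x\,\big(\Box^{k_i}B_iax\lor\Box^{k_i}\neg B_iax\big),\label{eq:rig}\\
&\Box^{i+2}\,\exists x\Dm^{k_i}F_{i+1}x\ \land\ \Box^{i+1}\,\Box\forall x\,\exists y\Dm^{k_i}(L_{i+1}x\lor S_{i+1}xy).\label{eq:next}
\end{align}
It belongs to the fragment because $\exists\Dm$ is the dual of $\forall\Box$.

Suppose it holds at $w_0$, and fix a path $w_0,\dots,w_N$. A \emph{$j$-leaf} is a world reachable from $w_j$ in $N-j$ steps. Every $(j+1)$-leaf is a $j$-leaf. By \eqref{eq:u}, for $j\le n+1$ the formula $U\land\Til_n$ holds at every $j$-leaf for all tuples from $\delta(w_j)$.

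\emph{Claim.} For each $i\le n$, some sequence of length $m_i$ in $\delta(w_{i+1})$ is an $i$-chain at every $(i+1)$-leaf.

For $i=0$ any single element will do. Let $(a_j)$ be such a sequence for $i<n$, and let $x\in\delta(w_{i+2})$. By \eqref{eq:rig}, the truth value of $B_ia_jx$ is the same at all $(i+2)$-leaves. Let $\nu(x)<m_{i+1}$ be the number with these values as its bits. For $x,y\in\delta(w_{i+2})$, the formula $U$ forces the atoms $A_{i,q}a_jxy$ along the run of the automaton on $\nu(x),\nu(y)$, and then forces its output. So at every $(i+2)$-leaf,
\[
F_{i+1}x\iff\nu(x)=0,\qquad L_{i+1}x\iff\nu(x)=m_{i+1}-1,\qquad S_{i+1}xy\iff\nu(y)=\nu(x)+1.
\]
By \eqref{eq:next}, the range of $\nu$ contains $0$, and with each number below $m_{i+1}-1$ it contains the next one. Choosing one element of each value proves the claim. The case $i=n$ gives an $m_n$-tiling.

Conversely, given an $m_n$-tiling, interpret each level $i$ modulo $m_i$. Let $B_iax$ say that bit number $a\bmod m_i$ of $x$ is $1$. Let $A_{i,q}axy$ say that the automaton is in state $q$ after reading the lowest $a\bmod m_i$ bits of $x$ and $y$. The formula then holds at a single reflexive world.
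\end{proof}

The remaining lower bounds use standard methods, and are proved in Appendices~A and~B.

\begin{proposition}\label{prop:und}
Each combination listed as undecidable in Table~\ref{tab:new} has an undecidable satisfiability problem.
\end{proposition}

\begin{proposition}\label{prop:nexp}
Over increasing domains, satisfiability is \NEXP-hard for each of $\forall\Box$, $\Box\forall$ and $\Box\exists$.
\end{proposition}

\begin{remark}\label{rem:unary}
Unary predicates suffice throughout, by Kripke's coding \cite{Kripke}. In every reduction other than Theorem~\ref{thm:sf}, all predicates occur at the full modal depth $N$ of the formula, and a satisfiable instance holds at a single reflexive world. Replace each atom $Px_1\cdots x_r$ by $\Dm(P^{(1)}x_1\land\dots\land P^{(r)}x_r)$, with new unary predicates. A model of the new formula gives a model of the old one, with $P$ interpreted by its replacement. Conversely, unfold the reflexive world into a path $w_0,\dots,w_N$. For each true atom $Pd_1\cdots d_r$, give $w_N$ a successor at which $P^{(j)}=\{d_j\}$ and all other predicates are empty. The new formula holds at $w_0$.
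\end{remark}

\section{Decidability results}\label{sec:upper}

As Section~\ref{sec:both} will show, only four kinds of sets $\B$ escape Proposition~\ref{prop:und}:
\[
\text{(I) }\B\subseteq\exists^*\forall^*\Box,\quad
\text{(II) }\B\subseteq\Box\forall^*\cup\Box\exists^*,\quad
\text{(III) }\B\subseteq\forall^*\Box\{\varepsilon,\forall,\exists\},\quad
\text{(IV) }\B\subseteq\exists^*\Box\{\varepsilon,\exists\}.
\]
For the first three we build finite increasing domain models. The fourth needs infinite models, and our procedure for it works in both semantics.

\subsection{Increasing domain models}

Let $\B$ be of kind I, II or III, and let $\theta\in\FOML[\B]$ be a clean NNF formula of length $n\ge2$. The construction below refines the tableaux of \cite{Wang,PRW,Liu}. The use of types to share witnesses comes from \cite{LPRW}.

Every NNF formula $\beta$ of the fragment is a positive Boolean combination of its \emph{components}. These are literals and formulas $\exists\bar y\forall\bar z\Box\chi$ or $\forall\bar y\exists\bar z\Dm\chi$. The tuple $\bar y$ is empty unless $\B$ has $\exists\Box$, and $\bar z$ is empty unless $\B$ has $\forall\Box$. The \emph{body} $\chi$ is of the form $\beta'$, $\exists\bar x\beta'$ or $\forall\bar x\beta'$, where the displayed quantifiers are the rest of the bundle. In the last two cases we call it \emph{existential} or \emph{universal}. We count $\theta$ as a body of the first form.

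\emph{Parameters} are the variables not bound in $\theta$. An \emph{instance over} a set $E$ of parameters is a subformula of $\theta$ whose free variables have been replaced by members of $E$. There are at most $n|E|^n$ of these. A \emph{state} $(E,\Gamma)$ consists of a finite non-empty set $E$ of parameters and a satisfiable set $\Gamma$ of instances of bodies over $E$.

\begin{lemma}\label{lem:step}
Let $(E,\Gamma)$ be a state in which $\Gamma$ has $p$ existential and $u$ universal members. There are a finite set $E'\supseteq E$ and a set $\Delta$ of instances over $E'$, each a literal or of the form $\Box\chi$ or $\Dm\chi$, with the following properties.
\begin{enumerate}
\item[(a)] At a world with local domain $E'$, under the identity assignment, $\Delta$ implies $\Gamma$.
\item[(b)] The literals in $\Delta$ are consistent, and for each $\Dm\chi\in\Delta$ the set $\Gamma_\chi=\{\chi\}\cup\{\chi':\Box\chi'\in\Delta\}$ is satisfiable.
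\item[(c)] $|E'\setminus E|\le np+n|\Gamma|+n2^{nu}$. The second term is absent unless $\B$ has $\exists\Box$, and the third is absent unless $\B$ has $\forall\Box$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $M,w$ and $h:E\to\delta(w)$ that satisfy $\Gamma$. In this proof, truth is evaluated at $w$.

\emph{Witnesses.} Replace each existential member $\exists\bar x\beta$ of $\Gamma$ by $\beta[\bar c/\bar x]$, with fresh parameters $\bar c$, and extend $h$ so that this formula is true. Let $\Gamma_1$ be the resulting set without the universal members. If $\B$ has $\exists\Box$, then it is of kind I and $p=u=0$. In that case, for each true component $\exists\bar y\forall\bar z\Box\chi$ of a member of $\Gamma_1$, add fresh parameters $\bar b$ and extend $h$ so that $\forall\bar z\Box\chi[\bar b/\bar y]$ is true.

\emph{Spares.} This step is taken only if $\B$ has $\forall\Box$. Then $\B$ is of kind I or III, so each universal member of $\Gamma$ has the form $\forall x\beta$ with a single variable. The \emph{type} of $d\in\delta(w)$ records, for each such member, which components of $\beta$ are true under $h[x\mapsto d]$. There are at most $2^{nu}$ types. For each realised type add $n$ fresh parameters, called \emph{spares}, and let $h$ send them to an element of that type.

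Let $E'$ consist of $E$ and all the added parameters. Then (c) holds. Put
\[
\Gamma_2=\Gamma_1\cup\{\beta[\bar a/\bar x]:\forall\bar x\beta\text{ a universal member of }\Gamma,\ \bar a\text{ in }E'\}.
\]
All its members are true under $h$. Let $K$ be the set of their components that are true under $h$. The set $\Delta$ consists of the following formulas.
\begin{itemize}
\item The literals in $K$.
\item For each $\exists\bar y\forall\bar z\Box\chi\in K$, with its witnesses $\bar b$ if $\bar y$ is non-empty, the formulas $\Box\chi[\bar b/\bar y,\bar a/\bar z]$ for all $\bar a$ in $E'$.
\item For each $\forall\bar y\exists\bar z\Dm\chi\in K$ and each $\bar a$ in $E'$, one formula $\Dm\chi[\bar a/\bar y,\bar e/\bar z]$. To choose $\bar e$, take $\bar d$ in $\delta(w)$ such that $\Dm\chi[\bar a/\bar y]$ is true under $h[\bar z\mapsto\bar d]$. Let $\bar e$ consist of distinct spares that do not occur in $\chi[\bar a/\bar y]$, with $h(e_j)$ of the same type as $d_j$. Enough spares are available, since the component has length at most $n$.
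\end{itemize}
At a world with local domain $E'$, the set $\Delta$ implies $K$, hence $\Gamma_2$, hence $\Gamma$. This gives (a).

For (b), the literals and the box formulas of $\Delta$ are true under $h$. Consider a diamond formula of $\Delta$ with its tuples $\bar d,\bar e$, and let $h'=h[\bar e\mapsto\bar d]$. That formula is true under $h'$, so it suffices to show that the box formulas remain true under $h'$. This is trivial if $\bar e$ is empty. Otherwise, each box formula is obtained by instantiating $\bar z$ in a formula $\forall\bar z\Box\chi[\bar b/\bar y]$ that is true under $h$. If this formula comes from $\Gamma_1$, it contains no spare and so remains true. If not, it is $\gamma[a/x]$, where $\gamma$ is a component of $\beta$ for a universal member $\forall x\beta$ of $\Gamma$. Then $\gamma$ contains no spare, and $h(a)$ and $h'(a)$ have the same type, so again it remains true.
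\end{proof}

\begin{theorem}\label{thm:fmp}
Over increasing domains, satisfiability for $\FOML[\B]$ is
\begin{enumerate}
\item[(1)] in \NEXP\ if $\B\subseteq\forall^*\Box$, or $\B\subseteq\Box\forall^*$, or $\B\subseteq\{\Box,\Box\exists\}$;
\item[(2)] in \NNEXP\ if $\B$ is of kind I or II, or is of kind III and does not have $\Box\forall$;
\item[(3)] in \TOWER\ if $\B$ is of kind III.
\end{enumerate}
\end{theorem}

\begin{proof}
We build a model for a state $(E,\Gamma)$ by recursion on modal depth. Apply Lemma~\ref{lem:step} and create a root with local domain $E'$, at which exactly the atoms in $\Delta$ are true. For each $\Dm\chi\in\Delta$, attach a model for $(E',\Gamma_\chi)$ below it. The root satisfies $\Delta$, and hence $\Gamma$, under the identity assignment.

If $\theta$ is satisfiable, start from $\Gamma=\{\theta\}$ and a set of $n$ parameters that includes its free variables. We get a tree of depth at most $n$. If $s$ bounds all the sets $E'$ and $\Delta$, then such a model can be guessed and checked in time $s^{O(n)}$. It remains to bound $s$. Note that only one member of $\Gamma_\chi$ comes from a diamond.

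(1) If $\B\subseteq\forall^*\Box$ then $p=u=0$, and if $\B\subseteq\Box\forall^*$ then $p\le1$. In both cases $|E'\setminus E|\le n$. So local domains have size $O(n^2)$, and $s\le2^{O(n\log n)}$. If $\B\subseteq\{\Box,\Box\exists\}$ then $u\le1$, $|E'\setminus E|\le n|\Gamma|$, and $|\Delta|\le|K|\le n(|\Gamma|+|E'|)$. Each step therefore multiplies $|E|+|\Gamma|$ by at most a polynomial in $n$, and again $s\le2^{O(n\log n)}$.

(2) Here $u\le1$, or the third term in (c) is absent. As $p\le|\Gamma|\le n|E|^n$ and $|E|\ge2$, we get $|E'|\le|E|^{O(n)}$. Hence $s\le2^{2^{O(n\log n)}}$.

(3) Here $|E'|\le2^{|E|^{O(n)}}$, so $s\le\tow(O(n))$.
\end{proof}

The \emph{loosely bundled fragment} of \cite{LPRW,MFCS} consists of the positive Boolean combinations of formulas $\exists\bar x\forall\bar y\,\psi$. Here $\psi$ is a positive Boolean combination of literals and of formulas $\Box\alpha$ and $\Dm\alpha$ with $\alpha$ loosely bundled.

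\begin{corollary}
Over increasing domains, satisfiability is \NNEXP-complete both for $\forall\Box+\exists\Box$ and for the loosely bundled fragment.
\end{corollary}

\begin{proof}
The second fragment contains the NNF formulas of the first, so by Theorem~\ref{thm:2nexp} we need only its upper bound. In Lemma~\ref{lem:step}, obtain $E'$ by adding witnesses for the true Boolean constituents $\exists\bar x\forall\bar y\,\psi$ of the members of $\Gamma$. Let $\Delta$ consist of the true instances over $E'$ of the literals and outermost modal subformulas of these $\psi$. Then (a) and (b) hold and $|E'\setminus E|\le n|\Gamma|$, so the estimate in (2) applies.
\end{proof}

\subsection{Constant domain models}

We now treat kind IV. We can afford a larger language, in which existential quantifiers are unrestricted. With $\ell$ ranging over literals and $\bar z$ possibly empty, it is given by
\begin{equation}\label{eq:G}
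\phi::=\ell\mid(\phi\land\phi)\mid(\phi\lor\phi)\mid\exists z\,\phi\mid\Box\phi\mid\forall\bar z\,\Dm\,\forall y\,\phi.
\end{equation}
After dummy quantifiers $\forall y$ are added, every NNF formula of a fragment of kind IV has this form.

\begin{theorem}\label{thm:mso}
Satisfiability of the formulas \eqref{eq:G} is in \TOWER, over constant domains and over increasing domains.
\end{theorem}

We reduce to the monadic second-order (MSO) theory of the tree $(\N^*,\mathrm{son})$, where the sons of $a$ are the words $aj$ with $j\in\N$. This tree is interpreted in the binary tree by $j_1\cdots j_k\mapsto1^{j_1}0\cdots1^{j_k}0$. Its MSO theory is therefore decidable by Rabin's theorem \cite{Rabin}. The translation into tree automata decides it in time bounded by a tower of exponentials whose height is linear in the length of the sentence (see \cite{Thomas}).

\begin{proof}
Let $\theta$ be the input. After existential closure and renaming, it is a clean sentence, say of length $n$. A \emph{task} is a pair $(\psi,\tau)$, together with a non-empty list $\bar x=x_1,\dots,x_k$ of variables. Here $\psi$ is a subformula of $\theta$ whose free variables are in $\bar x$, and $\tau(\bar x)$ is an MSO formula that may have further free variables. Once these have values, $\tau$ defines a set $[\tau]$ of $k$-tuples of nodes. The task asks that $\psi$ be true of all tuples in $[\tau]$.

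For a finite list $\Gamma$ of tasks and a set variable $E$, which stands for the local domain, we define an MSO formula $\Sat(\Gamma;E)$. The variables $X,E',\bar c,\bar c',\bar d$ below are fresh at each use. If some task has a formula of one of the following three shapes, we apply the corresponding rule to the first such task, with $\Gamma'$ denoting the other tasks.
\begin{itemize}
\item[$(\land)$] For $(\psi_1\land\psi_2,\tau)$, take $\Sat\big(\Gamma',(\psi_1,\tau),(\psi_2,\tau);E\big)$.
\item[$(\lor)$] For $(\psi_1\lor\psi_2,\tau)$, take $\exists X\,\Sat\big(\Gamma',(\psi_1,\tau\land x_k\in X),(\psi_2,\tau\land x_k\notin X);E\big)$.
\item[$(\exists)$] For $(\exists z\psi,\tau)$, put $\tau'(\bar x,z):=\tau\land\mathrm{son}(x_k,z)\land z\in X$, and take
\[
\exists X\subseteq E\,\Big(\forall\bar x\,(\tau\to\exists z\,\tau')\land\Sat\big(\Gamma',(\psi,\tau');E\big)\Big).
\]
\end{itemize}
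Otherwise we apply the branching rule (BR). Let $\Gamma^\Box$ list the tasks $(\chi,\tau)$ for which $(\Box\chi,\tau)$ is in $\Gamma$. Then $\Sat(\Gamma;E)$ is the conjunction of the following formulas.
\begin{itemize}
\item[(i)] For each task $(\bot,\tau)$, the formula $\neg\exists\bar x\,\tau$.
\item[(ii)] For each pair of tasks $(Px_{i_1}\cdots x_{i_r},\tau)$ and $(\neg Px'_{j_1}\cdots x'_{j_r},\tau')$, the formula
\[
\forall\bar c\,\forall\bar c'\Big(\tau(\bar c)\land\tau'(\bar c')\to\bigvee_{l=1}^r c_{i_l}\ne c'_{j_l}\Big).
\]
\item[(iii)] For each task $(\forall\bar z\Dm\forall y\,\psi,\tau)$, the formula
\[
\forall\bar c\ \forall\bar d\in E\,\Big(\tau(\bar c)\to\exists E'\supseteq E\ \Sat\big(\Gamma^\Box,(\psi,\ \bar x=\bar c\land\bar z=\bar d\land y\in E');E'\big)\Big),
\]
where the new task has the list of variables $\bar x,\bar z,y$.
\end{itemize}
Each rule reduces the total length of the modal formulas in the list. So, starting from a single task for $\theta$, the recursion has depth and branching at most $n$, and it produces a formula of length $2^{O(n\log n)}$.

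In both claims below we fix values for the free variables such that $E$ is non-empty and every $[\tau]$ consists of tuples from $E$. Both claims are proved by induction along the recursion.

\medskip\noindent\textbf{Claim 1 (soundness).} If $\Sat(\Gamma;E)$ is true, then there is a tree-shaped increasing domain model, with local domains contained in $\N^*$ and root domain $E$, whose root satisfies $\psi(\bar a)$ for every task $(\psi,\tau)$ and every $\bar a\in[\tau]$.

\smallskip
For $(\land)$, $(\lor)$ and $(\exists)$, a model for the new tasks is a model for the old ones. For (BR), create a root with domain $E$, and make an atom true there exactly when a positive literal task demands it. By (i) and (ii), all literal tasks are met. For each task in (iii), each $\bar c\in[\tau]$ and each $\bar d$ in $E$, attach below the root a copy of the model given by the induction hypothesis. Its root has a domain $E'\supseteq E$ and satisfies $\forall y\,\psi(\bar c,\bar d,y)$, so the diamond tasks are met. Every attached root meets $\Gamma^\Box$, so the box tasks are met as well.

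\medskip
For the converse, let $M$ be a model with countable domain $D$. Fix $h:\N^*\to D$ that maps the sons of every node \emph{onto} $D$. Call a set of tuples \emph{keyed} if distinct tuples in it have distinct last entries.

\medskip\noindent\textbf{Claim 2 (completeness).} Suppose that $E=h^{-1}(\delta(w))$, that every $[\tau]$ is keyed, and that $M,w\models\psi(h\bar a)$ for every task $(\psi,\tau)$ and every $\bar a\in[\tau]$. Then $\Sat(\Gamma;E)$ is true.

\smallskip
The case $(\land)$ is trivial. For $(\lor)$, let $X$ consist of the last entries of those $\bar a\in[\tau]$ for which $M,w\models\psi_1(h\bar a)$. Since $[\tau]$ is keyed, the first new task receives exactly these tuples. The remaining tuples satisfy $\psi_2$, and both sets are keyed.

For $(\exists)$, choose for each $\bar a\in[\tau]$ a son $b_{\bar a}$ of $a_k$ such that $h(b_{\bar a})\in\delta(w)$ and $M,w\models\psi(h\bar a,hb_{\bar a})$. Let $X$ be the set of chosen nodes. Since $[\tau]$ is keyed, $b_{\bar a}$ is the only son of $a_k$ in $X$. Thus $[\tau']=\{(\bar a,b_{\bar a}):\bar a\in[\tau]\}$. This set is keyed, because $b_{\bar a}$ determines its father $a_k$, which determines $\bar a$.

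For (BR), a failure of (i) or (ii) would be mapped by $h$ to a contradiction at $w$. For (iii), given $\bar c\in[\tau]$ and $\bar d$ in $E$, choose a successor $v$ of $w$ that satisfies $\forall y\,\psi(h\bar c,h\bar d,y)$, and put $E'=h^{-1}(\delta(v))$. The new task is keyed, since only its last entry varies. The tasks in $\Gamma^\Box$ keep their keyed sets and are met at $v$. So the induction hypothesis applies at $v$.

\medskip
Finally, take a variable $x_0$ not in $\theta$ and let $\Phi(E):=\exists c\in E\ \Sat\big((\theta,x_0=c);E\big)$. By the two claims, $\theta$ has an increasing domain model iff $\exists E\,\Phi(E)$ is true. Also, $\theta$ has a constant domain model iff $\Phi(\N^*)$ is true. Indeed, for a constant domain model we have $h^{-1}(\delta(w))=\N^*$ in Claim~2, and if $E=\N^*$ in Claim~1 then all local domains equal $\N^*$. Both sentences are computable in exponential time, so both problems are in \TOWER.
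\end{proof}

\begin{corollary}
Over constant domains, satisfiability for $\Box\exists$ and for $\exists\Box+\Box\exists$ is decidable and \TOWER-complete. The same holds for $\exists\Box+\Box\exists$ over increasing domains.
\end{corollary}

\section{Comparing constant and increasing domains}\label{sec:both}

The two semantics agree on $\exists\Box$ \cite{PRW}. This fact, and the \PSPACE\ bound of \cite{Wang,PRW}, extend to blocks of quantifiers.

\begin{proposition}\label{prop:pspace}
Let $\B\subseteq\exists^*\Box$. A formula of $\FOML[\B]$ is satisfiable over increasing domains iff it is satisfiable over constant domains, and the problem is \PSPACE-complete.
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:step} there are now no spares, and each box component contributes a single formula to $\Delta$. So the total length of $\Gamma_\chi$ is smaller than that of $\Gamma$. An alternating machine can therefore proceed as follows from $(E,\Gamma)$. It guesses a set $K$ of components that has consistent literals and propositionally implies $\Gamma$, and it names fresh witnesses to form $E'$. It then universally chooses $\forall\bar y\Dm\chi\in K$ and $\bar a$ in $E'$, and continues from $(E',\Gamma_{\chi[\bar a/\bar y]})$. It accepts if there is nothing to choose. By the lemma it accepts every satisfiable input, and an accepting computation yields a model as in Theorem~\ref{thm:fmp}. It runs in polynomial time, so the problem is in \PSPACE. Hardness is inherited from propositional modal logic \cite{Ladner}, with atoms $Px$ as propositions.

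To obtain a constant domain model, give every world the set of \emph{all} parameters as its domain. In the lemma, once the witnesses are chosen, extend $h$ arbitrarily to all parameters, and let $\bar a$ range over all of them in the clause for diamonds. Then (a) and (b) hold for this domain. The set $\Delta$ may be infinite, but it has only finitely many box formulas. So each $\Gamma_\chi$ is finite, fresh witnesses remain available for it, and the recursion goes through.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:lower} and Proposition~\ref{prop:pspace} give all the lower bounds, with unary predicates by Remark~\ref{rem:unary}. We check that the upper bounds cover every case.

Over constant domains, a set $\B$ that avoids the first row is of kind IV, so Theorem~\ref{thm:mso} applies. If it also lacks $\Box\exists$, then Proposition~\ref{prop:pspace} applies.

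Over increasing domains, suppose that $\B$ avoids the first row. Then each $\pi\Box\pi'\in\B$ has $\pi\in\exists^*\forall^*$ and $\pi'\in\forall^*\cup\exists^*$. If all $\pi'$ are empty, or all $\pi$ are empty, then $\B$ is of kind I or II. Otherwise $\B$ has one of $\Box\forall,\Box\exists$ and one of $\exists\Box,\forall\Box$, and there are two cases.
\begin{itemize}
\item $\B$ has $\exists\Box$. Then it lacks $\Box\forall$ and $\Box\exists\exists$. So it has $\Box\exists$, and hence lacks $\forall\Box$. Thus it is of kind IV, and the second row applies.
\item $\B$ lacks $\exists\Box$. Then it has $\forall\Box$, so it lacks $\Box\forall\forall$ and $\Box\exists\exists$. Thus it is of kind III, and the second row applies unless it lacks $\Box\forall$.
\end{itemize}
By Theorems~\ref{thm:fmp} and~\ref{thm:mso}, the problem is therefore in \TOWER, and it is in \NNEXP\ if $\B$ also avoids the second row.

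All six pairs of basic bundles appear in the first three rows, as does $\Box\exists\exists$. So a set that avoids these rows is contained in $\forall^*\Box$, $\Box\forall^*$, $\{\Box,\Box\exists\}$ or $\exists^*\Box$. Theorem~\ref{thm:fmp}(1) and Proposition~\ref{prop:pspace} finish the proof.
\end{proof}

\section{Discussion}

For bundles with one modality, over arbitrary frames, no case remains open. Over constant domains there is a single largest decidable fragment, generated by $\exists^*\Box\exists$. Over increasing domains there are four maximal ones, namely kinds I--IV. Of the longer bundles proposed in \cite{PRW}, $\exists^*\Box$ costs no more than propositional modal logic, while $\exists^*\forall^*\Box$ is \NNEXP-complete over increasing domains and undecidable over constant domains. The finite model property is a poor guide to complexity here: $\forall\Box+\Box\forall$ has it and $\exists\Box+\Box\exists$ does not, yet both are \TOWER-complete over increasing domains.

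Our decision procedures depend on two features of the setting. They duplicate domain elements freely, which is not sound when equality may occur positively. They also proceed by recursion on modal depth, which does not carry over to transitive frames. Equality and frame conditions are therefore the natural next questions. The models in Theorem~\ref{thm:sf} have a universal accessibility relation, so that lower bound already holds for every frame class between K and S5.

\section*{Appendix A: Details of the undecidable cases}

We prove Proposition~\ref{prop:und}. The constant domain cases are due to \cite{PRW,Liu}, and the cases $\exists\Box+\Box\forall$ and $\forall\Box+\exists\Box+\Box\exists$ to \cite{LPRW}. Longer bundles are studied in \cite{MFCS}. We follow the methods of these papers, and give the reductions so that every entry of Table~\ref{tab:new} is covered.

Write $F,S,\Til$ for $F_0,S_0,\Til_0$, and let $c$ be a free variable. Given an $\omega$-tiling, each formula below holds at a single reflexive world with domain $\N$, where $c=0$, $F=\{0\}$ and $S$ is the successor relation. For the converse it suffices to find a structure that satisfies $Fc$, $\forall x\exists y\,Sxy$ and the universal closure of $\Til$. Such a structure has an infinite chain, and so yields an $\omega$-tiling.

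Let $\chi:=\Dm^3\top\land\Box^3Fc\land[\forall x][\forall x'][\forall y]\Til$. For the first five combinations over increasing domains we use the following formulas.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$\forall\exists\Box$;\quad $\Box\forall\exists$;\quad $\exists\Box+\Box\forall$ & $\Dm\chi\land\Box\forall x\exists y\Box^3Sxy$\\
$\Box\exists\forall$ & $\Dm\forall x\exists y(\chi\land\Box^3Sxy)$\\
$\forall\Box+\exists\Box+\Box\exists$ & $\Dm\forall x(\chi\land\exists y\Box^3Sxy)$\\
\hline
\end{tabular}
\end{center}
Each gives a world $w$ satisfying $\chi\land\forall x\exists y\Box^3Sxy$. Any world three steps from $w$ induces the required structure on $\delta(w)$.

For the other combinations let $\psi(x,y):=\Rig_3(x,y)\land\Dm^3Fc\land\sigma(x)\land\kappa$. Here $\kappa$ is $\Dm\forall x\Dm\forall x'\Dm\forall y\,\Til$ if the combination has $\Box\exists$, and $[\forall x][\forall x'][\forall y]\Til$ otherwise. The formula and $\sigma$ are as follows.
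\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Domain & Bundles & Formula & $\sigma(x)$\\
\hline
increasing & $\exists\Box+\Box\exists\exists$ & $\Dm\forall x\forall y\,\psi$ & $\exists z\Box^3Sxz$\\
increasing & $\forall\Box+\Box\exists\exists$ & $\Dm\forall x\forall y\,\psi$ & $\exists z\Dm^3Sxz$\\
increasing & $\forall\Box+\Box\forall\forall$ & $\Dm\top\land\Box\forall x\forall y\,\psi$ & $\exists z\Dm^3Sxz$\\
constant & $\Box\exists\exists$ & $\Dm\forall x\forall y\,\psi$ & $\Box\exists z\Box^2Sxz$\\
constant & $\forall\Box$;\quad $\Box\forall$ & $\Dm^2\top\land[\forall x][\forall y]\psi$ & $\langle\exists z\rangle\Dm^2Sxz$\\
\hline
\end{tabular}
\end{center}
Each gives a world $w$ satisfying $\forall x\forall y\,\psi$. There are worlds three steps from $w$, and they all induce the same structure on $\delta(w)$. The last three conjuncts of $\psi$ show that this structure is as required.\qed

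\section*{Appendix B: Details of the \NEXP\ lower bounds}

We prove Proposition~\ref{prop:nexp}. Satisfiability of relational first-order sentences $\exists x_1\cdots x_k\forall y_1\cdots y_m\,\beta$, with $\beta$ free of quantifiers and equality, is \NEXP-complete \cite{Lewis}. For $\forall\Box$ or $\Box\forall$, translate such a sentence to
\[
\langle\exists x_1\rangle\cdots\langle\exists x_k\rangle\big(\Dm^m\top\land[\forall y_1]\cdots[\forall y_m]\beta\big).
\]
A model of the sentence satisfies the translation at a single reflexive world. Conversely, if the translation is true, then the formula in parentheses holds at some world $w$ for some $\bar x$ in $\delta(w)$. Any world $m$ steps from $w$ induces a model of the sentence on $\delta(w)$.

For $\Box\exists$ we encode $2^n$-tilings by repeated doubling, much as is done for products of modal logics \cite{Marx}. Put $k=2n$ and $N=k+2$. Unary predicates $B_1,\dots,B_k$ code a grid position in binary, and unary predicates $T_t$ code tiles. Let $\gamma(x,y)$ be a quantifier-free formula of polynomial size saying the following: if $x$ is at $(0,0)$ then $T_{t_0}x$, and if $y$ is the right (upper) neighbour of $x$ then $T_tx\land T_{t'}y$ for some $(t,t')$ in $H$ (in $V$). Writing $B^1_i$ for $B_i$ and $B^0_i$ for $\neg B_i$, put
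\begin{align*}
\chi_i&:=\Dm\forall x\Big(\chi_{i+1}\land\bigwedge_{b\in\{0,1\}}\Box\exists y\,\Box^{N-i-1}\big(B_i^by\land\bigwedge_{j<i}(B_jy\leftrightarrow B_jx)\big)\Big)\qquad(1\le i\le k),\\
\chi_{k+1}&:=\Dm\forall x\Big(\Dm\forall y\,\gamma(x,y)\land\bigvee_{t\in\Theta}\Box\big(T_tx\land\bigwedge_{t'\ne t}\neg T_{t'}x\big)\Big).
\end{align*}
A tiled grid satisfies $\chi_1$ at a single reflexive world. Conversely, suppose that $\chi_1$ holds at $w_0$. The outer diamonds give a path $w_0,\dots,w_{k+1}$. By induction on $i\le k$, for each string of $i$ bits, some element of $\delta(w_{i+1})$ has that string as its first $i$ bits at every successor of $w_{k+1}$. Choose one such element for each grid position. By $\chi_{k+1}$, each of them carries one and the same tile at all these successors, and each pair of them satisfies $\gamma$ at some successor. These tiles therefore form a $2^n$-tiling.\qed

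\end{document}
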